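\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Out}{\mathrm{Out}}

\title[Primitive-stable and Bowditch actions on products]{Primitive-stable and Bowditch actions of the free group of rank two on products of Gromov-hyperbolic spaces}
\author{Claude}
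\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schlich proved that an action of the free group of rank two on a Gromov-hyperbolic space is primitive-stable if and only if it is Bowditch. We extend this equivalence to factor-preserving actions on products of Gromov-hyperbolic spaces. We also weaken the linear growth in the Bowditch condition to a sharp logarithmic threshold, and show that the best multiplicative constants in the two definitions agree. We then prove that the equivalence is false for general metric spaces: an explicit action on a product of nineteen hyperbolic planes, permuting the factors, is Bowditch and not primitive-stable. The equivalence also fails for the symmetric space of $\mathrm{SL}(d,\R)$ when $d\geq 38$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F_2=\langle a,b\rangle$ be the free group of rank two, and let $G$ be a group of isometries of a metric space $X$. The group $\Out(\F_2)$ acts by precomposition on $\Hom(\F_2,G)/G$, and one looks for large open sets on which this action is properly discontinuous. For $X=\HH^3$, Bowditch and Minsky each found such a set by controlling only the \emph{primitive} elements of $\F_2$, those that belong to a free basis. Both definitions make sense for any $X$. This paper compares them when $X$ is not hyperbolic.

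We write $|g|$ for the word length of $g\in\F_2$ and $\|g\|$ for its cyclically reduced length. Given $\rho:\F_2\to\Isom(X)$ and a basepoint $o\in X$, we set
\[
|g|_\rho=d(o,\rho(g)o),\qquad l_\rho(g)=\inf_{x\in X}d(x,\rho(g)x),\qquad \lambda_\rho(g)=\lim_{n\to\infty}\frac{|g^n|_\rho}{n}.
\]
The last two numbers are the \emph{displacement length} and the \emph{stable length}. One has $\lambda_\rho(g)\leq l_\rho(g)\leq|g|_\rho$.

\subsection{Bowditch representations}
Bowditch \cite{Bow98} and Tan, Wong and Zhang \cite{TWZ08} studied representations into $\mathrm{PSL}(2,\mathbb C)$ through conditions on the traces of primitive elements. Their conditions amount to the following growth property, which Lee and Xu \cite{LX20} call \emph{primitive displacing}. We use the terminology of \cite{Sch22}.

\begin{Definition}
A representation $\rho:\F_2\to\Isom(X)$ is \emph{Bowditch}, with constants $C>0$ and $D\geq0$, if $l_\rho(\gamma)\geq\frac1C\|\gamma\|-D$ for every primitive $\gamma$.
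\end{Definition}

\subsection{Primitive-stable representations}
The axis of a primitive element in the Cayley tree of $\F_2$ is called a \emph{leaf}. Minsky's condition \cite{Min13} asks the orbit map to send all leaves to uniform quasi-geodesics. The orbit map is Lipschitz, so only the lower bound matters.

\begin{Definition}\label{def-ps}
A representation $\rho:\F_2\to\Isom(X)$ is \emph{primitive-stable}, with constants $C>0$ and $D\geq0$, if $|w|_\rho\geq\frac1C|w|-D$ for every word $w$ read along a leaf.
\end{Definition}

For Lie groups of higher rank the same name is also used for a stronger condition of Anosov type \cite{KK21}. Here it always has the metric meaning above.

\subsection{Equivalence and its limits}
A primitive-stable representation is always Bowditch. The converse was proved for $\HH^3$ by Lee and Xu \cite{LX20} and by Series \cite{Ser19}. Lee and Xu then asked for which metric spaces it holds \cite[\S5.5]{LX20}. Schlich \cite{Sch22} proved it for every Gromov-hyperbolic, geodesic, visibility space. She later showed \cite{Sch25} that in such a space it is enough that all primitive elements act hyperbolically and that only finitely many primitive classes have stable length below an explicit constant. Fl\'echelles \cite{Fle25} obtained related results for $\HH^d$.

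All these results concern hyperbolic spaces. Our first theorem treats their products. We write $(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$ for the Gromov product, and call a space \emph{$\delta$-hyperbolic} if
\begin{equation}\label{eq-hyp}
(y|z)_x\geq\min\{(y|t)_x,(t|z)_x\}-\delta\qquad\text{for all }x,y,z,t.
\end{equation}

\begin{Theorem}\label{thm-main}
For $1\leq i\leq r$, let $X_i$ be a geodesic $\delta_i$-hyperbolic space. Equip $X=X_1\times\dots\times X_r$ with the sum of the metrics, and set $\Delta=\delta_1+\dots+\delta_r$ and $G=\Isom(X_1)\times\dots\times\Isom(X_r)$. For $\rho:\F_2\to G$, the following are equivalent:
\begin{enumerate}
\item $\rho$ is primitive-stable;
\item $\rho$ is Bowditch;
\item $l_\rho(\gamma)-2\Delta\log_2\|\gamma\|\to+\infty$ as $\|\gamma\|\to\infty$ with $\gamma$ primitive.
\end{enumerate}
Moreover, if $\rho$ is Bowditch with constants $(C,D)$ and $C'>C$, then $\rho$ is primitive-stable with constants $(C',D')$ for some $D'$.
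\end{Theorem}

The theorem of \cite{Sch22} is the equivalence of (1) and (2) for $r=1$, under the additional visibility assumption. Conditions (1) and (2) do not change if the sum is replaced by another $\ell^p$ product metric.

The threshold in (3) is sharp: the theorem becomes false if the difference is only required to be bounded below, even when every primitive element has positive stable length (Section \ref{sec-sharp}). The same example shows that the finiteness criterion of \cite{Sch25} does not extend to products.

\begin{Corollary}\label{cor-open}
For $G$ as in Theorem \ref{thm-main}, the Bowditch representations form an open subset of $\Hom(\F_2,G)/G$ on which $\Out(\F_2)$ acts properly discontinuously.
\end{Corollary}

\begin{Remark}
These statements do not follow by applying \cite{Sch22} to each factor. For a hyperbolic $P\in\mathrm{PSL}(2,\R)$, the representation $a\mapsto(P,1)$, $b\mapsto(1,P)$ is Bowditch. Replace the two identity entries by small rotations. By Corollary \ref{cor-open}, we get an open set of Bowditch representations into $\mathrm{PSL}(2,\R)^2$ for which neither coordinate is Bowditch.
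\end{Remark}

\begin{Corollary}\label{cor-groups}
Bowditch and primitive-stable are equivalent conditions for:
\begin{enumerate}
\item homomorphisms from $\F_2$ to a finitely generated right-angled Artin group, acting on its Cayley graph;
\item homomorphisms from $\F_2$ to a suitable finite-index subgroup of the mapping class group of a closed orientable surface, acting on its Cayley graph, the subgroup depending only on the surface;
\item factor-preserving actions on the $\ell^p$ product of countably many pointed geodesic hyperbolic spaces, for $1\leq p<\infty$.
\end{enumerate}
\end{Corollary}

One might hope that no hypothesis on $X$ is needed. Indeed, if all elements of $\F_2$ are used in place of the primitive ones, the analogous equivalence holds in every metric space, by a theorem of Delzant, Guichard, Labourie and Mozes \cite{DGLM11}. Our second theorem disproves this. It shows that one cannot even allow the factors in Theorem \ref{thm-main} to be permuted.

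\begin{Theorem}\label{thm-counter}
There is a Bowditch representation $\rho:\F_2\to\Isom((\HH^2)^{19})$ that is not primitive-stable. In fact $\rho$ takes the same value on infinitely many words read along leaves.
\end{Theorem}

\begin{Corollary}\label{cor-counter}
There are Bowditch actions of $\F_2$ that are not primitive-stable on:
\begin{enumerate}
\item the symmetric space $\mathrm{SL}(d,\R)/\mathrm{SO}(d)$, for every $d\geq38$;
\item a product of nineteen $4$-regular trees;
\item the Cayley graph of a group that is virtually a direct product of free groups.
\end{enumerate}
\end{Corollary}

To our knowledge, these are the first examples separating the two notions. By Corollaries \ref{cor-groups}(1) and \ref{cor-counter}(3), the equivalence does not pass from a group to a finite extension. We do not determine the smallest rank of a symmetric space in which it fails, and we do not treat free groups of higher rank.

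\subsection{Strategy of the proofs and outline of the paper}
Primitive elements are parametrized by their slopes, as recalled in Section \ref{sec-prim}. The space of slopes is compact, so it suffices to prove primitive-stability near each slope, in a factor that may depend on the slope. Section \ref{sec-pingpong} gives a criterion for this in terms of finitely many Gromov products.

Section \ref{sec-local} deals with one factor. The main step is Proposition \ref{prop-long}: a single primitive element of large stable length controls a whole interval of slopes, with no assumption on the other primitive elements. This is what allows us to choose the factor freely. Propagating lower bounds through the Farey tessellation is an idea of Bowditch \cite{Bow98}, also used in \cite{TWZ08,Sch25}. Our argument rests on the fact that the commutator of every basis is conjugate to $[a,b]^{\pm1}$. Section \ref{sec-proof} proves Theorem \ref{thm-main} and its corollaries.

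Section \ref{sec-counter} proves Theorem \ref{thm-counter} and depends only on Section \ref{sec-prim}. We use the permutation of the factors to make distant syllables $a^n$ cancel in pairs. All the syllables of one word with sixteen syllables are paired, while every leaf keeps a definite proportion of unpaired syllables.

\section{Primitive elements and their slopes}\label{sec-prim}

Write $[g]\in\Z^2$ for the abelianization of $g$. We use the following classical facts; see \cite{Nie17,OZ81,Ser85}.

\begin{itemize}
\item[(P1)] The map $\gamma\mapsto[\gamma]$ is a bijection from conjugacy classes of primitive elements to primitive vectors of $\Z^2$. For $\beta\geq1$, the class corresponding to $(\alpha,\beta)$ contains
\begin{equation}\label{eq-christoffel}
a^{n_1}b\,a^{n_2}b\cdots a^{n_\beta}b,\qquad n_k=\lfloor k\alpha/\beta\rfloor-\lfloor(k-1)\alpha/\beta\rfloor.
\end{equation}
In particular $\|\gamma\|=|\alpha|+|\beta|$.
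\item[(P2)] If $(u,v)$ is a basis of $\F_2$, a primitive element $\gamma$ with $[\gamma]=i[u]+j[v]$ and $i,j\geq0$ is conjugate to a positive word in $u$ and $v$. This is (P1) in the basis $(u,v)$.
\item[(P3)] Every basis of $\Z^2$ with non-negative entries is the image of a \emph{positive basis} of $\F_2$, meaning a basis made of two positive words in $a$ and $b$.
\item[(P4)] For every basis $(u,v)$, the element $u^{-1}v^{-1}uv$ is conjugate to $(a^{-1}b^{-1}ab)^{\pm1}$. Also, $\Out(\F_2)\cong\mathrm{GL}(2,\Z)$ through the action on $\Z^2$.
\end{itemize}

If $[\gamma]=(\alpha,\beta)$, the \emph{slope} of $\gamma$ and of its leaf is $\alpha/\beta$. The automorphism $a\mapsto a$, $b\mapsto b^{-1}$ preserves word length and changes the sign of slopes. In Sections \ref{sec-pingpong}--\ref{sec-proof} we may therefore work with slopes in the compact interval $[0,\infty]$. We orient the corresponding leaves so that they read positive words.

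For a positive basis $(u,v)$, let $I(u,v)\subset[0,\infty]$ be the closed interval between the slopes of $u$ and $v$. By (P2), every leaf with slope in $I(u,v)$ is a periodic concatenation of copies of $u$ and $v$.

If $\theta>0$ is irrational, let $v_k\in\Z^2$ be the non-negative vectors representing its continued fraction convergents. Each pair $(v_{k-1},v_k)$ is a basis of $\Z^2$. The number $\theta$ lies strictly between the slopes of $v_k$ and $v_{k+1}$, and strictly between those of $v_k$ and $v_k+v_{k-1}$.

The next lemma is \cite[Lemmas 4.2 and 4.3]{Sch22}. We recall the proof to show that hyperbolicity plays no role in it.

\begin{Lemma}\label{lem-easy}
Let $\rho$ be an action of $\F_2$ on any metric space. If $\rho$ is Bowditch or primitive-stable with constants $(C,D)$, then $\lambda_\rho(\gamma)\geq\|\gamma\|/C$ for every primitive $\gamma$. Conversely, this inequality implies that $\rho$ is Bowditch.
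\end{Lemma}

\begin{proof}
If $\rho$ is primitive-stable, apply Definition \ref{def-ps} to the powers of a cyclically reduced conjugate of $\gamma$. If $\rho$ is Bowditch, complete $\gamma$ to a basis $(\gamma,\eta)$. Then $\gamma^n\eta$ is primitive, and (P1) gives
\[
|\gamma^n|_\rho+|\eta|_\rho\geq l_\rho(\gamma^n\eta)\geq\tfrac1C(n\|\gamma\|-\|\eta\|)-D.
\]
Divide by $n$ and let $n\to\infty$. The converse follows from $l_\rho\geq\lambda_\rho$.
\end{proof}

\section{A criterion for uniform quasi-geodesicity}\label{sec-pingpong}

In this section and the next, $Y$ is a geodesic $\delta$-hyperbolic space with basepoint $o$. We write $l(P)$ and $\lambda(P)$ for the displacement and stable lengths of an isometry $P$. We use the Morse lemma \cite[III.H.1.7]{BH99} in the following form: if $y,x,z$ lie in this order on a quasi-geodesic, then $(y|z)_x$ is bounded in terms of $\delta$ and the quasi-geodesic constants.

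\subsection{Products of isometries}
We begin with a standard form of the local-global principle.

\begin{Lemma}\label{lem-chain}
Let $S\subset\Isom(Y)$, $x\in Y$ and $B\geq0$. Suppose that $(g^{-1}x|hx)_x\leq B$ and $d(x,gx)>2B+2\delta$ for all $g,h\in S$. Then for all $g_1,\dots,g_m\in S$,
\[
d(x,g_1\cdots g_mx)\geq\sum_{k=1}^m\big(d(x,g_kx)-2B-2\delta\big).
\]
\end{Lemma}

\begin{proof}
Put $x_k=g_1\cdots g_kx$, so that $(x_{k-1}|x_{k+1})_{x_k}\leq B$. We claim that $(x_0|x_{k+1})_{x_k}\leq B+\delta$. This is clear for $k=1$. If it holds for $k-1$, then
\[
(x_0|x_{k-1})_{x_k}=d(x_{k-1},x_k)-(x_0|x_k)_{x_{k-1}}>B+\delta.
\]
By \eqref{eq-hyp}, one of $(x_0|x_{k-1})_{x_k}$ and $(x_0|x_{k+1})_{x_k}$ is at most $B+\delta$, so the claim holds for $k$. The claim says that $d(x_0,x_{k+1})\geq d(x_0,x_k)+d(x_k,x_{k+1})-2B-2\delta$, and we sum over $k$.
\end{proof}

Suppose that $x$ lies on a geodesic segment $[y^-,y^+]$. Call an isometry $g$ \emph{$s$-forward} if
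\[
(gx|y^+)_x\geq s\qquad\text{and}\qquad(g^{-1}x|y^-)_x\geq s.
\]

\begin{Lemma}\label{lem-forward}
If $s>6\delta$, the set of $s$-forward isometries satisfies the hypotheses of Lemma \ref{lem-chain} with $B=2\delta$. In particular, each such isometry $g$ satisfies $\lambda(g)\geq d(x,gx)-6\delta$, and each non-empty product of them has stable length at least $s-6\delta$.
\end{Lemma}

\begin{proof}
Let $g$ and $h$ be $s$-forward. Applying \eqref{eq-hyp} twice gives
\[
0=(y^-|y^+)_x\geq\min\{s,(g^{-1}x|hx)_x\}-2\delta,
\]
so $(g^{-1}x|hx)_x\leq2\delta$. Also $d(x,gx)\geq(gx|y^+)_x\geq s>6\delta$.
\end{proof}

\begin{Lemma}\label{lem-isom}
Let $P$ be an isometry of $Y$.
\begin{enumerate}
\item If $x$ is the midpoint of $[y^-,y^+]=[y,Py]$, then $P$ is $\frac12d(x,Px)$-forward.
\item $l(P)\leq\lambda(P)+12\delta$.
\item If $\lambda(P)=0$, then $d(o,P^{2^k}o)\leq d(o,Po)+2\delta k$ for all $k\geq0$.
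\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), the four distances $d(x,y)$, $d(x,Py)$, $d(Px,Py)$ and $d(P^{-1}x,y)$ are equal. For (2), take $x$ as in (1). Either $d(x,Px)\leq12\delta$, or Lemma \ref{lem-forward} gives $d(x,Px)\leq\lambda(P)+6\delta$.

For (3), suppose that an isometry $g$ satisfies $d(o,g^2o)>d(o,go)+2\delta$. Then Lemma \ref{lem-chain} applies to $S=\{g\}$ with $x=o$ and $B=(g^{-1}o|go)_o$, so $\lambda(g)>0$. Hence $d(o,g^2o)\leq d(o,go)+2\delta$ for every power $g$ of $P$, and (3) follows by induction.
\end{proof}

\subsection{Good intervals of slopes}

\begin{Definition}
Let $\sigma:\F_2\to\Isom(Y)$. An interval $I\subset[0,\infty]$ is \emph{good} for $\sigma$ if there is a finite set $S$ of non-empty positive words such that:
\begin{itemize}
\item every leaf with slope in $I$ is a concatenation of words of $S$;
\item $\sigma(S)$ satisfies the hypotheses of Lemma \ref{lem-chain} for some $x$ and $B$.
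\end{itemize}
\end{Definition}

A subinterval of a good interval is good.

\begin{Lemma}\label{lem-good}
Suppose that $I$ is good for $\sigma$. There are constants $C,D$ and a neighborhood $\mathcal V$ of $\sigma$ in $\Hom(\F_2,\Isom(Y))$ such that $|w|_{\sigma'}\geq\frac1C|w|-D$ for all $\sigma'\in\mathcal V$ and all words $w$ read along leaves with slope in $I$.
\end{Lemma}

\begin{proof}
Increase $B$ slightly, so that the finitely many inequalities of Lemma \ref{lem-chain} are all strict. They then persist on a neighborhood $\mathcal V$ of $\sigma$. We may choose $\mathcal V$ and $\eta,K>0$ so that, for $\sigma'\in\mathcal V$, we have $d(x,\sigma'(g)x)\geq2B+2\delta+\eta$ for $g\in S$, and $\sigma'(a)$ and $\sigma'(b)$ move $x$ by at most $K$.

Let $N$ be the largest length of a word of $S$. After removing at most $N$ letters at each end, $w$ is a product of at least $|w|/N-2$ words of $S$. Lemma \ref{lem-chain} gives
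\[
|w|_{\sigma'}\geq\eta\,(|w|/N-2)-2NK-2d(o,x).\qedhere
\]
\end{proof}

\section{From long primitive elements to good intervals}\label{sec-local}

Throughout this section $\sigma:\F_2\to\Isom(Y)$ is an arbitrary representation, and $K=\max\{|a|_\sigma,|b|_\sigma\}$.

\subsection{One long primitive element}

\begin{Proposition}\label{prop-long}
Let $(p,u)$ be a positive basis. If $\lambda_\sigma(p)>6K+20\delta$, then $I(p,pu)$ is good for $\sigma$.
\end{Proposition}

\begin{proof}
Set $P=\sigma(p)$, $U=\sigma(u)$, $P_1=U^{-1}PU$ and $t=\lambda(P)=\lambda(P_1)$. Put
\[
s=t/2-2K-4\delta,\qquad\text{so that}\qquad s>K+6\delta.
\]
We will show that $P$ and $PU$ are $s$-forward for a suitable segment. By Lemma \ref{lem-forward}, the set $S=\{p,pu\}$ then shows that $I(p,pu)$ is good.

\medskip
\noindent\textbf{Step 1: $P$ and $P_1$ are forward along the same segment.}
By (P4), $P^{-1}P_1$ is conjugate to the image of a word of length $4$. Hence there is $y\in Y$ with $d(Py,P_1y)\leq4K$. Let $x$ be the midpoint of $[y^-,y^+]=[y,Py]$. By Lemma \ref{lem-isom}(1), $P$ is $t/2$-forward. Moreover,
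\[
d(P_1x,Py)\leq d(x,y)+4K,\qquad d(P_1^{-1}x,y)=d(x,P_1y)\leq d(x,Py)+4K.
\]
Since $d(x,P_1x)\geq t$ and $d(x,y)=d(x,Py)$, it follows that $P_1$ is $(t/2-2K)$-forward. Lemma \ref{lem-forward} applied to $P$ also gives
\begin{equation}\label{eq-compare}
d(x,P_1x)\geq t\geq d(x,Px)-6\delta.
\end{equation}

\medskip
\noindent\textbf{Step 2: passing to inverses.}
Let $Q\in\{U,PU\}$ and $\eps=\pm1$. Since $QP_1=PQ$, we have
\[
d(Q^{-1}x,P_1^{-\eps}x)=d(x,P^{-\eps}Qx)=d(P^\eps x,Qx).
\]
With \eqref{eq-compare}, this gives
\begin{equation}\label{eq-inverse}
(Q^{-1}x|P_1^{-\eps}x)_x\geq(Qx|P^\eps x)_x-3\delta.
\end{equation}
We deduce:
\begin{equation}\label{eq-implication}
\text{if }(Qx|P^\eps x)_x\geq t/2,\text{ then }Q^\eps\text{ is $s$-forward.}
\end{equation}
Indeed, write $y^\eps$ for $y^\pm$ according to the sign of $\eps$. By \eqref{eq-hyp}, Step 1 and \eqref{eq-inverse},
\[
(Qx|y^\eps)_x\geq t/2-\delta\geq s,\qquad(Q^{-1}x|y^{-\eps})_x\geq\min\{t/2-3\delta,\,t/2-2K\}-\delta\geq s.
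\]

\medskip
\noindent\textbf{Step 3: conclusion.}
We have
\[
(PUx|Px)_x+(Ux|P^{-1}x)_x=(Ux|x)_{P^{-1}x}+(Ux|P^{-1}x)_x=d(x,P^{-1}x)\geq t.
\]
By \eqref{eq-implication}, one of $PU$ and $U^{-1}$ is $s$-forward.

Suppose that $U^{-1}$ is. By Lemma \ref{lem-forward}, every non-empty positive word in $P$ and $U^{-1}$ has stable length at least $s-6\delta>K$. Write $[a]=(1,0)=i[p]+j[u]$. The vectors $[p]$ and $[u]$ are independent and have non-negative entries, so $ij\leq0$. By (P2), one of $a$ and $a^{-1}$ is conjugate to a positive word in $p$ and $u^{-1}$. This contradicts $\lambda_\sigma(a)\leq K$. Hence $PU$ is $s$-forward.
\end{proof}

\subsection{One side of a rational slope}

Let $(p,q)$ be a positive basis and $N\geq1$. A leaf with slope in $I(p,p^{2N}q)$ is a periodic concatenation of $p$ and $p^{2N}q$. Every integer at least $N$ is a sum of integers in $[N,2N)$, so such a leaf is also a concatenation of words of
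\[
S_N=\{qp^N\}\cup\{p^k:N\leq k<2N\}.
\]
When $\lambda_\sigma(p)>0$, the next proposition is a variant of \cite[Lemmas 3.1 and 4.4]{Sch22}.

\begin{Proposition}\label{prop-rational}
Let $(p,q)$ be a positive basis. At least one of the following holds:
\begin{enumerate}
\item[(a)] $I(p,p^{2N}q)$ is good for $\sigma$ for all large $N$;
\item[(b)] $\lambda_\sigma(p^nq)\leq2\delta\log_2n+O(1)$ as $n$ ranges over the powers of $2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Set $P=\sigma(p)$ and $Q=\sigma(q)$. If $\lambda(P)=0$, then (b) follows from Lemma \ref{lem-isom}(3), because $\lambda_\sigma(p^nq)\leq|p^n|_\sigma+|q|_\sigma$. Assume now that $\lambda(P)>0$, and put
\[
E=\sup_{j,k\geq0}(P^{-j}o|P^ko)_o,\qquad M=\sup_{j,k\geq0}(P^{-j}o|QP^ko)_o.
\]
The orbit of $o$ under $P$ is a quasi-geodesic, so $E<\infty$ by the Morse lemma.

Suppose that $M<\infty$, and let $g,h\in\sigma(S_N)$. The point $g^{-1}o$ is within $|q|_\sigma$ of some $P^{-j}o$, and $ho$ has the form $P^ko$ or $QP^ko$. Thus $(g^{-1}o|ho)_o\leq\max\{E,M\}+|q|_\sigma$, a bound independent of $N$. On the other hand $d(o,go)\geq N\lambda(P)-|q|_\sigma$. So (a) holds.

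Suppose that $M=\infty$, and fix $n$. The products defining $M$ stay bounded when $j<n$ or $k<n$. We can therefore choose $j,k\geq n$ with $(P^{-j}o|QP^ko)_o\geq|p^n|_\sigma$. By the definition of $E$,
\[
(P^{-n}o|P^{-j}o)_o\geq|p^n|_\sigma-E,\qquad(QP^ko|QP^no)_o\geq|p^n|_\sigma-E-|q|_\sigma.
\]
Applying \eqref{eq-hyp} twice gives $(P^{-n}o|QP^no)_o\geq|p^n|_\sigma-E-|q|_\sigma-2\delta$. Hence
\[
|p^nqp^n|_\sigma=d(P^{-n}o,QP^no)\leq2E+3|q|_\sigma+4\delta.
\]
Therefore $2\lambda_\sigma(p^nq)\leq|p^nqp^nq|_\sigma$ is bounded independently of $n$, and (b) holds.
\end{proof}

\section{From good intervals to primitive-stability in a product}\label{sec-proof}

We use the notation of Theorem \ref{thm-main} and write $\rho=(\rho_1,\dots,\rho_r)$. Each of $|g|_\rho$, $l_\rho(g)$ and $\lambda_\rho(g)$ is the sum of the corresponding quantities for the $\rho_i$.

\subsection{Equivalence of the three conditions}\label{sec-equiv}
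Lemma \ref{lem-easy} shows that (1) implies (2), and (2) clearly implies (3). Assume (3). By Lemma \ref{lem-isom}(2),
\begin{equation}\label{eq-growth}
\lambda_\rho(\gamma)-2\Delta\log_2\|\gamma\|\longrightarrow+\infty.
\end{equation}
We claim that every $\theta\in[0,\infty]$ has a neighborhood in $[0,\infty]$ that is a union of at most two intervals, each good for some $\rho_i$.

Suppose that $\theta$ is irrational. By (P3), there are positive bases $(p_k,u_k)$ with $[p_k]=v_k$ and $[u_k]=v_{k-1}$. By \eqref{eq-growth}, $\lambda_{\rho_i}(p_k)$ is unbounded for some $i$. Proposition \ref{prop-long} then gives an index $k$ for which $I(p_k,p_ku_k)$ is good for $\rho_i$. This interval contains $\theta$ in its interior.

Suppose that $\theta$ is rational or $\infty$, and choose a side of $\theta$ in $[0,\infty]$. There is a positive basis $(p,q)$ such that $p$ has slope $\theta$ and the slope of $q$ lies on the chosen side. If every $\rho_i$ satisfied alternative (b) of Proposition \ref{prop-rational}, we would have $\lambda_\rho(p^nq)\leq2\Delta\log_2n+O(1)$ along the powers of $2$. Since $p^nq$ is primitive and $\|p^nq\|\geq n$, this contradicts \eqref{eq-growth}. So some $\rho_i$ satisfies (a). Doing this on each side proves the claim.

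By compactness, $[0,\infty]$ is covered by finitely many intervals, each good for some $\rho_i$. The same holds after precomposing $\rho$ with $b\mapsto b^{-1}$. Since $|w|_\rho\geq|w|_{\rho_i}$, Lemma \ref{lem-good} shows that $\rho$ is primitive-stable. It also shows that the same constants work on a neighborhood of $\rho$. \qed

\subsection{The multiplicative constant}
Suppose that $\rho$ is Bowditch with constants $(C,D)$, and fix $C'>C$. By Lemma \ref{lem-easy}, $\lambda_\rho(\gamma)\geq\|\gamma\|/C$ for all primitive $\gamma$. For $J\subset\{1,\dots,r\}$, write $|g|_J=\sum_{i\in J}|g|_{\rho_i}$ and $\lambda_J=\sum_{i\in J}\lambda_{\rho_i}$.

Let $I$ be an interval that is good for every $\rho_i$ with $i\in J$. By Lemma \ref{lem-good} and the Morse lemma, there is $E$ such that $|ww'|_J\geq|w|_J+|w'|_J-E$ whenever $ww'$ is read along a leaf with slope in $I$. Suppose that the leaves with slope in a subinterval $I'\subset I$ are concatenations of words from a finite set $S$ satisfying
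\begin{equation}\label{eq-blocks}
|g|_J-E\geq|g|/C'\qquad\text{for all }g\in S.
\end{equation}
Cut a word $w$ on such a leaf into words of $S$ and two remainders. This gives
\[
|w|_\rho\geq|w|_J\geq\frac1{C'}\Big(|w|-2\max_{g\in S}|g|\Big)-E.
\]
By compactness, it is enough to find such an interval $I'$ around each irrational slope, and on each side of each rational slope.

Let $\theta$ be irrational, with $p_k$ as above. Let $J$ be the set of indices $i$ for which $\lambda_{\rho_i}(p_k)$ is unbounded. By Proposition \ref{prop-long}, some neighborhood $I$ of $\theta$ is good for all these factors. Also $\lambda_J(p_k)\geq\|p_k\|/C-O(1)$. Let $S$ be a positive basis with classes $v_k$ and $v_{k+1}$, and let $I'$ be its interval. For $k$ large, $I'\subset I$ and \eqref{eq-blocks} holds.

For a side of a rational slope, take $(p,q)$ as above. Let $J$ be the set of indices satisfying alternative (a), and choose $I=I(p,p^{2N_0}q)$ good for all of them. The other indices satisfy (b). Hence, for $n$ a power of $2$,
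\[
n|p|/C\leq\lambda_\rho(p^nq)\leq|p^n|_J+2\Delta\log_2n+O(1).
\]
This gives $\lambda_J(p)\geq|p|/C$. Thus $|p^k|_J\geq k|p|/C$ and $|qp^N|_J\geq N|p|/C-|q|_J$. For $N$ large, \eqref{eq-blocks} holds with $S=S_N$ and $I'=I(p,p^{2N}q)$. This completes the proof of Theorem \ref{thm-main}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor-open}]
Openness was proved in Section \ref{sec-equiv}. The Bowditch set is invariant under $\Out(\F_2)$, because an automorphism changes $\|\gamma\|$ by a bounded factor.

Let $\mathcal K$ be a compact set of Bowditch classes. The constants are locally uniform, so there is $C$ such that $\|\gamma\|/C\leq\lambda_\rho(\gamma)\leq C\|\gamma\|$ for all primitive $\gamma$ and all $[\rho]\in\mathcal K$. If $[\rho]$ and $[\rho\circ\phi]$ both lie in $\mathcal K$, then $\|\phi(a)\|\leq C^2$ and $\|\phi(b)\|\leq C^2$. By (P1) and (P4), this leaves finitely many possibilities for the outer class of $\phi$.
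\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-groups}]
Suppose that a finitely generated group $\Gamma$ acts on a finite product of geodesic hyperbolic spaces, preserving the factors, and that the orbit map is a quasi-isometric embedding. Stable lengths in $\Gamma$ and in the product are then comparable. By Lemma \ref{lem-easy}, a homomorphism $\F_2\to\Gamma$ is Bowditch for the Cayley graph exactly when it is Bowditch for the product. The same is true of primitive-stability, so Theorem \ref{thm-main} applies.

A right-angled Artin group has such an action, on the product of the Bass--Serre trees of the HNN splittings whose stable letters are the standard generators. By \cite[Theorem C]{BBF15}, a mapping class group embeds equivariantly and quasi-isometrically in a finite product of hyperbolic spaces. We take the finite-index subgroup that preserves each factor. This proves (1) and (2).

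For (3), let $\rho$ be Bowditch with constants $(C,D)$. The sequence $\max\{|a|_{\rho_i},|b|_{\rho_i}\}$ is in $\ell^p$. For $r$ large, the factors of index greater than $r$ therefore contribute at most $|g|/(2C)$ to $|g|_\rho$. By Lemma \ref{lem-easy}, the action on the first $r$ factors is Bowditch. It is then primitive-stable, and so is $\rho$.
\end{proof}

\subsection{Sharpness of the logarithmic threshold}\label{sec-sharp}
Take $X=\R\times\HH^2$. The plane $\HH^2$ is $(\log2)$-hyperbolic \cite{NS16}, so we may take $2\Delta\log_2\|\gamma\|=2\log\|\gamma\|$. Let $\rho_1(a)$ be a non-trivial translation of $\R$, and let $\rho_1(b)$ be a reflection. Let $\rho_2$ be the holonomy of a complete hyperbolic pair of pants with two funnels and one cusp, the cusp corresponding to $a$. Every primitive element has positive stable length: $a^{\pm1}$ and their conjugates in the first factor, and all others in the second.

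By an estimate of Floyd for geometrically finite groups \cite{Flo80}, $|g|_{\rho_2}\geq2\log|g|-O(1)$. All closed geodesics of the pair of pants meet a fixed compact set. So every primitive $\gamma$ not conjugate to $a^{\pm1}$ has a conjugate $g$ with $|g|_{\rho_2}\leq l_{\rho_2}(\gamma)+O(1)$. Thus $l_\rho(\gamma)-2\log\|\gamma\|$ is bounded below on primitive elements.

However, $\rho_1(a^nb)$ is a reflection and $\rho_2(a)$ is parabolic. Hence $l_\rho(a^nb)\leq2\log n+O(1)$, and $\rho$ is not Bowditch.

\section{A Bowditch action that is not primitive-stable}\label{sec-counter}

\subsection{Constructing the action}
Real $2\times2$ matrices of determinant $\pm1$ act isometrically on $\HH^2$. Let $z_0$ be the point fixed by $\mathrm O(2)$. For such a matrix $M$, the number $2\cosh d(z_0,Mz_0)$ is the sum of the squares of its entries. If $M$ has non-negative entries with sum $\Sigma(M)$, it follows that
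\begin{equation}\label{eq-entries}
d(z_0,Mz_0)\geq2\log\Sigma(M)-\log8.
\end{equation}
We use the matrices
\[
A=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad R=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}2&1\\1&1\end{pmatrix},
\]
which satisfy $R^2=1$ and $RAR=A^{-1}$.

Let $L\in\{1,7\}$, and put $c_1=0$ and $c_7=1$ in $\Z/2\Z$. Define
\[
\Omega_L=\{*\}\sqcup\big(\{1,\dots,L\}\times\Z/2\Z\big),\qquad\Omega=\Omega_1\sqcup\Omega_7\sqcup\{\infty\}.
\]
The set $\Omega$ has $3+15+1=19$ elements. The following table defines a right action of $\F_2$ on $\Omega$, together with matrices $h(x,a)$ and $h(x,b)$. The first four rows are read in each $\Omega_L$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|cc}
x&x\cdot a&h(x,a)&x\cdot b&h(x,b)\\\hline
{*}&{*}&A&(1,0)&1\\
(i,\eps),\ i<L&(i,\eps+1)&1&(i+1,\eps)&1\\
(L,c_L)&(L,c_L+1)&1&{*}&R\\
(L,c_L+1)&(L,c_L)&1&(1,1)&T\\
\infty&\infty&1&\infty&A
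\end{array}
\]
Both $a$ and $b$ act by permutations, and $a^2$ acts trivially. Extend $h$ to $\Omega\times\F_2$ by the rule $h(x,gg')=h(x,g)h(x\cdot g,g')$. The formula
\[
(\rho(g)z)_x=h(x,g)\,z_{x\cdot g}
\]
defines an isometric action $\rho$ on $(\HH^2)^\Omega$. The choice between the Riemannian product metric and the sum metric affects only constants. We use the sum metric and the basepoint $(z_0,\dots,z_0)$, so that
\[
|g|_\rho=\sum_{x\in\Omega}d(z_0,h(x,g)z_0).
\]

\subsection{Chains of syllables}

\begin{Definition}
Let $(n_k)$ be a sequence of integers indexed by an interval of $\Z$, and let $L\in\{1,7\}$. Two indices $k$ and $k+L+1$ are \emph{$L$-linked} if
\[
n_{k+1}+\dots+n_{k+L}\equiv c_L\pmod2.
\]
An \emph{$L$-chain} is a class of the equivalence relation generated by these links. A \emph{chain} is a $1$-chain or a $7$-chain. The \emph{weight} of a finite chain $\kappa=\{k_1<\dots<k_t\}$ is
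\[
e(\kappa)=n_{k_1}-n_{k_2}+\dots+(-1)^{t-1}n_{k_t}.
\]
The chain is \emph{even} or \emph{odd} according to the parity of $t$.
\end{Definition}

\begin{Lemma}\label{lem-form}
Let $g=a^{n_1}b\cdots a^{n_m}b$. The $L$-chains of $(n_1,\dots,n_m)$ can be distributed among the points $x\in\Omega_L$ in such a way that
\[
h(x,g)=M_0TM_1T\cdots TM_s,\qquad M_j=R^{\eps_j}A^{e_j}R^{\eps_j'}.
\]
Here each chain assigned to $x$ corresponds to its own index $j$, for which $e_j$ is its weight, and the other $e_j$ are zero. All these data except the weights depend only on the parities of the $n_k$.
\end{Lemma}

\begin{proof}
Put $x_1=x$ and $x_{k+1}=x_k\cdot a^{n_k}b$. This trajectory depends only on the parities of the $n_k$. We have $h(x,g)=h_1\cdots h_m$, where $h_k=h(x_k,a^{n_k}b)$. The factor $h_k$ is $A^{n_k}$ if $x_k=*$, and is $1$, $R$ or $T$ otherwise. For each $k$, exactly one $x\in\Omega_L$ has $x_k=*$. Assign $k$ to that point.

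Suppose that $x_k=*$. As long as $1\leq i\leq L$ and $k+i\leq m$,
\[
x_{k+i}\cdot a^{n_{k+i}}=(i,\ n_{k+1}+\dots+n_{k+i}).
\]
So $h_{k+1},\dots,h_{k+L-1}$ are trivial. If $n_{k+1}+\dots+n_{k+L}\equiv c_L$, then $h_{k+L}=R$ and $x_{k+L+1}=*$. Otherwise $h_{k+L}=T$.

It follows that the indices assigned to $x$ form a union of chains. Successive elements of a chain are successive visits to $*$, and two different chains are separated by a factor $T$. From its first index to its last, a chain $\kappa$ contributes
\[
A^{n_{k_1}}RA^{n_{k_2}}R\cdots RA^{n_{k_t}}=A^{e(\kappa)}R^{t-1}.
\]
Cutting the product $h_1\cdots h_m$ at the factors $T$ gives the stated form.
\end{proof}

\begin{Lemma}\label{lem-lower}
For $g=a^{n_1}b\cdots a^{n_m}b$,
\[
|g|_\rho\geq(\log4)\Big(m+\sum_\kappa|e(\kappa)|\Big)-18\log8,
\]
where the sum runs over the $1$-chains and the $7$-chains of $(n_1,\dots,n_m)$.
\end{Lemma}

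\begin{proof}
The matrices $M_j$ of Lemma \ref{lem-form} have non-negative entries, and $\Sigma(M_j)\geq2^{|e_j|}$. All entries of $T$ are at least $1$, so $\Sigma(MTM')\geq\Sigma(M)\Sigma(M')$ for non-negative matrices $M$ and $M'$. Hence $\Sigma(h(x,g))\geq\prod_j2^{|e_j|}$. Apply \eqref{eq-entries} and sum over the $18$ points of $\Omega_1\sqcup\Omega_7$. Finally, $h(\infty,g)=A^m$ moves $z_0$ by $m\log4$.
\end{proof}

\subsection{The action is not primitive-stable}\label{sec-notps}
For even $n\geq2$, consider the word
\[
w_n=(a^nb)^4\,(a^{n+1}b)\,(a^nb)^6\,(a^{n+1}b)\,(a^nb)^4.
\]
It is a subword of the cube of $(a^nb)^6a^{n+1}b$, which is the primitive word \eqref{eq-christoffel} with $(\alpha,\beta)=(7n+1,7)$. So $w_n$ is read along a leaf.

Among the sixteen exponents of $w_n$, only $n_5$ and $n_{12}$ are odd. The $1$-chains are therefore
\[
\{1,3,5,7,9,11\},\quad\{13,15\},\quad\{2,4\},\quad\{6,8,10,12,14,16\}.
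\]
For $1\leq k\leq8$, the interval $[k+1,k+7]$ contains exactly one of $5$ and $12$. So the $7$-chains are the pairs $\{k,k+8\}$.

All these chains are even, so their weights do not depend on $n$. By Lemma \ref{lem-form}, neither do the matrices $h(x,w_n)$ for $x\neq\infty$. Also $h(\infty,w_n)=A^{16}$, and the permutation of $\Omega$ induced by $w_n$ does not depend on $n$. Thus $\rho(w_n)=\rho(w_2)$ for all even $n$, while $|w_n|=16n+18$. Hence $\rho$ is not primitive-stable.

\subsection{The action is Bowditch}
A sequence in $\{0,1\}^\Z$ is \emph{balanced} if any two intervals of the same length contain numbers of ones that differ by at most $1$.

\begin{Lemma}\label{lem-odd}
There is an integer $N$ such that, for every balanced sequence, every interval of $N$ consecutive indices contains an odd chain.
\end{Lemma}

\begin{proof}
We first show that every balanced sequence has a finite odd chain. Suppose that one has none, and let $Z$ be the set of positions of its ones. We make two observations.
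\begin{enumerate}
\item[(i)] There is no $k$ such that $[k-7,k-1]$ and $[k+1,k+7]$ both contain an even number of points of $Z$. Otherwise $\{k\}$ would be a $7$-chain.
\item[(ii)] Any two points of $Z$ of the same parity are congruent modulo $4$. Indeed, if $t<t'$ are consecutive among the points of $Z$ of a given parity, then $\{t+1,t+3,\dots,t'-1\}$ is a $1$-chain with $(t'-t)/2$ elements.
\end{enumerate}
By (i), $Z$ is unbounded in both directions. Call \emph{gaps} the differences between consecutive points of $Z$. Since the sequence is balanced, the gaps take at most two values, and these are consecutive integers. By (ii), an even gap is a multiple of $4$.

An odd gap occurs at most once. Otherwise, two successive odd gaps, which are equal, would add up with the even gaps between them to a number congruent to $2$ modulo $4$. This contradicts (ii).

So from some point on, all gaps equal the same multiple of $4$. If this multiple is at least $8$, any large $k\in Z$ contradicts (i), since both intervals miss $Z$. If it is $4$, any large $k\notin Z$ contradicts (i), since both intervals contain two points of $Z$. Thus a finite odd chain exists.

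The set of balanced sequences is compact and invariant under the shift. Whether a given finite set is a chain depends on finitely many terms. So the sequences having an odd chain inside $[-j,j]$ form an open subset. These subsets increase with $j$ and cover the set of balanced sequences, hence one of them is the whole set. By shift invariance we can take $N=2j+1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-counter}]
We have $\lambda_\rho(a)\geq\log4$. Up to conjugacy and inversion, every other primitive element is a word $\gamma$ of the form \eqref{eq-christoffel}. Define $n_k$ by the same formula for all $k\in\Z$, and put $n=\lfloor\alpha/\beta\rfloor$.

We have $n_k\in\{n,n+1\}$. The sum of $t$ consecutive terms is $\lfloor t\alpha/\beta\rfloor$ or $\lceil t\alpha/\beta\rceil$, so $(n_k-n)$ is balanced. The sequence of parities of the $n_k$ is this sequence or its complement, and is balanced too. Chains depend only on parities, so Lemma \ref{lem-odd} applies to $(n_k)$.

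Now $\gamma^j=a^{n_1}b\cdots a^{n_m}b$ with $m=j\beta$. The interval $[1,m]$ contains at least $\lfloor m/N\rfloor$ disjoint odd chains of the bi-infinite sequence, each with at most $N$ elements. They are also chains of $(n_1,\dots,n_m)$. The weight of each differs from $n$ by at most $N$. Applying Lemma \ref{lem-lower} and letting $j\to\infty$, we obtain
\[
\lambda_\rho(\gamma)\geq\beta\Big(1+\frac{\max\{0,|n|-N\}}{N}\Big)=\beta\max\Big\{1,\frac{|n|}{N}\Big\}.
\]
On the other hand, $\|\gamma\|=|\alpha|+\beta\leq\beta(|n|+2)$. Hence $\lambda_\rho(\gamma)\geq\|\gamma\|/(N+2)$, and $\rho$ is Bowditch.
\end{proof}

\subsection{Other spaces}

\begin{proof}[Proof of Corollary \ref{cor-counter}]
In each case we give an action $\hat\rho$ such that $\hat\rho(w_n)$ is independent of the even integer $n$, and such that $|g|_\rho\leq c\,|g|_{\hat\rho}+c$ for some constant $c$. The first property rules out primitive-stability. The second gives $\lambda_{\hat\rho}\geq\lambda_\rho/c$, so $\hat\rho$ is Bowditch.

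For (1), let $\hat\rho(g)$ be the $38\times38$ matrix whose $2\times2$ block in position $(x,x\cdot g)$ is $h(x,g)$, all other blocks being zero. A permutation of $2\times2$ blocks has determinant $1$, and $R$ appears twice in $\hat\rho(b)$. So $\hat\rho$ takes values in $\mathrm{SL}(38,\R)\subset\mathrm{SL}(d,\R)$. The number $d(z_0,h(x,g)z_0)$ is twice the logarithm of the operator norm of $h(x,g)$. This norm is at most that of $\hat\rho(g)$, whose logarithm is at most a constant times $|g|_{\hat\rho}$.

For (2) and (3), consider the abstract group
\[
\Phi=\langle A,R,T\mid R^2,(AR)^2\rangle\cong\Z/2\Z*\Z/2\Z*\Z
\]
and the wreath product $\Gamma=\Phi^\Omega\rtimes\mathrm{Sym}(\Omega)$. The table defines a homomorphism $\hat\rho:\F_2\to\Gamma$ through which $\rho$ factors. Lemma \ref{lem-form} and Section \ref{sec-notps} use only the relations of $\Phi$, so $\hat\rho(w_n)$ is independent of $n$. The orbit map from $\Gamma$ to $(\HH^2)^\Omega$ is Lipschitz, which gives the second property. Since $\Phi$ is virtually free, this proves (3). Finally, $\Phi$ acts properly and cocompactly on the $4$-regular tree. So $\Gamma$ acts properly and cocompactly on the product of nineteen such trees, which proves (2).
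\end{proof}

\end{document}
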